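\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lb}{L^+_\infty(E)}
\newcommand{\Lone}{L^+_{\infty,1}(E)}

\title{Yaglom limit for critical non-local branching by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harris, Horton, Kyprianou and Wang proved that a critical branching Markov process with non-local branching survives to time $t$ with probability asymptotic to a multiple of $1/t$ and that, given survival, its population divided by $t$ is asymptotically exponential. We give a short, self-contained proof of both facts. Over a long block of time, the non-linear semigroup maps a small multiple of the leading eigenfunction below a smaller multiple. Iterating this by monotonicity gives a sharp upper bound, and substituting the upper bound into the evolution equation gives the matching lower bound. The argument needs no spine, no higher moments and no bootstrap. It also dispenses with the hypotheses of almost sure extinction and of irreducibility of the branching operator, and so applies to neutron transport with fission in only part of the domain.
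\end{abstract}

\section{Introduction and main results}

This note concerns a critical Markov branching process (MBP) $X=(X_t,t\ge0)$ on a general state space, in which offspring need not be born at the position of their parent. The Yaglom limit for $X$ has two parts: the probability of survival to time $t$ decays like $1/t$, and, given survival, $\langle f,X_t\rangle/t$ converges in law to an exponential random variable.

Both parts were proved by Harris, Horton, Kyprianou and Wang \cite{HHKW}. Their proof finds the asymptotics of all moments of the additive martingale from a spine decomposition and a combinatorial identity. It obtains the survival probability separately, by bootstrapping coarse bounds, and then passes to general $f$ with a variance estimate. Our aim is to replace all of this by a single upper bound for the non-linear semigroup.

\medskip

We begin with the model. Let $E$ be a Lusin space. Write $\norm{\cdot}$ for the supremum norm, $\Lb$ for the bounded non-negative measurable functions on $E$, and $\Lone$ for those bounded by $1$. Particles move independently in $E$ according to a Markov process, which may be killed. A particle at $x$ branches at rate $\gamma(x)$. It is then replaced by $N\ge0$ offspring at positions $x_1,\dots,x_N$, with joint law $\mathcal P_x$ and expectation $\mathcal E_x$, and these start independent copies of the process. A particle is alive from its birth up to, but not including, its death. If the particles alive at time $t$ are at $x_1(t),\dots,x_{N_t}(t)$, we put
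\[
\langle f,X_t\rangle=\sum_{i=1}^{N_t}f(x_i(t)),\qquad
\psi_t[f](x)=\E_{\delta_x}[\langle f,X_t\rangle],\qquad
\zeta=\inf\{t\ge0:N_t=0\},
\]
where $\P_{\delta_x}$ is the law of the process started from one particle at $x$. We also put
\[
\V[f](x)=\mathcal E_x\Big[\sum_{i\ne j}f(x_i)f(x_j)\Big],\qquad f\in\Lb .
\]
We make three assumptions.

\begin{itemize}
\item[\bf(A1):] The functions $\gamma$ and $x\mapsto\mathcal E_x[N^2]$ are bounded.
\item[\bf(A2):] There are a strictly positive $\varphi\in\Lb$ and a finite measure $\tilde\varphi$ on $E$ such that $\psi_t[\varphi]=\varphi$ for all $t\ge0$ and, with $\langle\tilde\varphi,g\rangle=\int g\dd\tilde\varphi$,
\[
\Delta_t:=\sup_{g\in\Lone}\big\lVert\varphi^{-1}\psi_t[g]-\langle\tilde\varphi,g\rangle\big\rVert\to0\qquad\text{as }t\to\infty.
\]
\item[\bf(A3):] The constant $\Sigma:=\langle\tilde\varphi,\gamma\V[\varphi]\rangle$ is strictly positive.
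\end{itemize}
Taking $g=\varphi/\norm\varphi$ in (A2) shows that $\langle\tilde\varphi,\varphi\rangle=1$. Since $\varphi>0$, (A3) says only that $\gamma(x)\mathcal P_x(N\ge2)>0$ on a set of positive $\tilde\varphi$-measure.

\begin{theorem}[Kolmogorov limit]\label{K}
Under (A1)--(A3), for every $x\in E$,
\[
\lim_{t\to\infty}t\,\P_{\delta_x}(\zeta>t)=\frac{2\varphi(x)}{\Sigma}.
\]
\end{theorem}

\begin{theorem}[Yaglom limit]\label{Y}
Under (A1)--(A3), for every $x\in E$, $f\in\Lb$ and $\theta\ge0$,
\[
\lim_{t\to\infty}\E_{\delta_x}\Big[\e^{-\theta\langle f,X_t\rangle/t}\,\Big|\,\zeta>t\Big]
=\frac1{1+\theta\langle\tilde\varphi,f\rangle\Sigma/2}.
\]
\end{theorem}

\begin{remark}[Hypotheses]\label{hyp}
These statements contain Theorems 1.2 and 1.3 of \cite{HHKW}; we use the numbering of the arXiv version. The hypotheses there are called (G1)--(G5). Bounded branching rate (G1) and bounded offspring number (G4) imply (A1). Hypothesis (G2) implies (A2), with an exponential rate for $\Delta_t$. The irreducibility hypothesis (G5) asks that, for some $C>0$,
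\begin{equation}\label{G5}
\langle\tilde\varphi,\gamma\V[g]\rangle\ge C\langle\tilde\varphi,g\rangle^2\qquad\text{for all }g\in\Lb,
\end{equation}
and its case $g=\varphi$ gives (A3). The remaining hypothesis (G3), almost sure extinction, is here a consequence of Theorem \ref{K}.\hfill$\diamond$
\end{remark}

Let us place the proof among earlier work.

\medskip\noindent{\bf Non-local branching with second moments:}
The closest result is that of Horton, Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR}, who remove the bound on the offspring number and also treat superprocesses. Like them, we work with a second order expansion of the non-linear semigroup. They retain almost sure extinction, a truncated form of \eqref{G5} and an exponential rate for $\Delta_t$. They prove the Yaglom limit first for $f=\varphi$, and then show that the rest of $f$ is negligible. The extinction and irreducibility hypotheses are also kept in the recent work of Horton and Powell \cite{HP}, who note that extinction seems difficult to prove in general. Below, neither hypothesis is used and all $f$ are treated at once.

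\medskip\noindent{\bf Generating functionals:}
Analytic proofs for general type spaces go back to Hering \cite{H71,H77}; see also \cite[Chapter VI]{AH} and, for infinite variance, \cite{CKM}. The theory in \cite{AH,CKM} uses a stronger form of (A2), in which the error is small relative to $\langle\tilde\varphi,g\rangle$ rather than $\norm g$. It therefore does not cover the setting of \cite{HHKW}.

\medskip\noindent{\bf Galton--Watson processes:}
Two ideas that we use are classical. One is to follow the increments of the reciprocal of the survival probability, as in Kesten, Ney and Spitzer \cite{KNS} and, for finitely many types, Joffe and Spitzer \cite{JS}. The other is to bound a generating function by a linear fractional one and iterate, as in Spitzer's comparison lemma \cite[Chapter I]{AN} and in Agresti \cite{Ag}. What we add is that this comparison can be made on a general state space, against multiples of $\varphi$ and over long blocks of time, and that only one side of it is needed.

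\medskip

Section \ref{evol} derives the evolution equation and Section \ref{plan} outlines the three steps, which occupy Sections \ref{s1}--\ref{s3}. Section \ref{nte} applies the theorems to neutron transport. The moment asymptotics of \cite[Theorem 1.1]{HHKW} play no role in our proof, but for completeness we recover them in the Appendix.

\section{Evolution equation}\label{evol}

By induction on $n$, the mean number of particles of generation $n$ born by time $t$ is at most $(Ct)^n/n!$, where $C=\sup_x\gamma(x)\mathcal E_x[N]$. Hence the family tree up to time $t$ is almost surely finite, and $\psi_t[1]\le\e^{Ct}$. Together with (A2), this gives
\[
M:=\sup_{t\ge0}\norm{\psi_t[1]}<\infty.
\]

Given $h\in\Lone$, mark each particle at $y$ with probability $h(y)$, independently. The non-linear semigroup is the probability of seeing a mark at time $t$,
\[
U_t[h](x)=\E_{\delta_x}\Big[1-\prod_{i=1}^{N_t}\big(1-h(x_i(t))\big)\Big].
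\]
In particular $U_t[1](x)=\P_{\delta_x}(\zeta>t)$, and the branching property gives $U_{t+s}=U_t\circ U_s$. If the offspring at a single branching event are marked in the same way, and $k$ of them receive a mark, then
\[
\A[h](x):=\gamma(x)\,\mathcal E_x\Big[\prod_{i=1}^N(1-h(x_i))-1+\sum_{i=1}^Nh(x_i)\Big]
\]
is $\gamma(x)$ times the mean of $(k-1)^+$. Since $(k-1)^+\le\binom k2$, we have
\begin{equation}\label{Abound}
0\le\A[h]\le\tfrac12\gamma\V[h].
\end{equation}
The following facts are standard, and we include their proofs.

\begin{lemma}\label{basic}
For $g,h\in\Lone$ and $t\ge0$,
\begin{align}
U_t[g]&\le U_t[h]+\psi_t[(g-h)^+],\label{mono}\\
U_t[h]&=\psi_t[h]-\int_0^t\psi_s\big[\A[U_{t-s}[h]]\big]\dd s.\label{duhamel}
\end{align}
In particular, $U_t$ is monotone and $U_t[h]\le\psi_t[h]$.
\end{lemma}

\begin{proof}
Generate the $g$-marks and the $h$-marks from the same uniform random variables, one for each particle. If there is a $g$-mark, then either there is an $h$-mark or some particle has a $g$-mark and no $h$-mark. A union bound gives \eqref{mono}.

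Let $K$ be the number of $h$-marks at time $t$. For each branching event $v$ up to time $t$, let $k_v$ be the number of its offspring whose line of descent contains a marked particle at time $t$. Counting the leaves of the finite tree spanned by the marked particles gives
\[
K-\mathbf 1_{\{K\ge1\}}=\sum_v(k_v-1)^+.
\]
The left-hand side has mean $\psi_t[h](x)-U_t[h](x)$. At an event at time $s$, the offspring contribute to $k_v$ independently, with probabilities $U_{t-s}[h](x_i)$. Since every living particle branches at rate $\gamma$, the right-hand side has mean $\int_0^t\psi_s[\A[U_{t-s}[h]]](x)\dd s$.
\end{proof}

\section{Three steps to the Yaglom limit}\label{plan}

From now on, write
\[
q=\tfrac12\gamma\V[\varphi]\in\Lb,\qquad\kappa=\langle\tilde\varphi,q\rangle=\Sigma/2 .
\]
For small $c$ we have $\A[c\varphi]\approx c^2q$, and for large $s$ we have $\psi_s[q]\approx\kappa\varphi$. So \eqref{duhamel} suggests that $U_t[c\varphi]\approx y(t)\varphi$, where $y'=-\kappa y^2$ and $y(0)=c$. Step 1 proves the upper half of this approximation. Step 2 gets the lower half from the upper half, using the minus sign in \eqref{duhamel}. Step 3 reads off the two theorems.

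\section{Step 1: The upper bound}\label{s1}

\begin{lemma}[One block]\label{block}
Let $0<\rho<\kappa$. There are $T,c_0>0$ such that, whenever $h\in\Lone$ and $h\le b\varphi$ for a constant $b\ge0$,
\[
U_T[h]\le\big(b-\rho T(b\wedge c_0)^2\big)\varphi .
\]
\end{lemma}

\begin{proof}
For $0<c\le1/\norm\varphi$ and $r\ge0$, put $q_{c,r}=c^{-2}\A[U_r[c\varphi]]$. Since $U_r[c\varphi]\le c\varphi$, \eqref{Abound} gives $0\le q_{c,r}\le q$. As $c\downarrow0$, dominated convergence in the definition of $U_r$ gives $c^{-1}U_r[c\varphi]\to\psi_r[\varphi]=\varphi$ pointwise. Expanding the product in the definition of $\A$, and using dominated convergence with the bound $N^2\norm\varphi^2$, we then get $q_{c,r}\to q$ pointwise.

Fix $\eps\in(0,\kappa-\rho)$. Choose $S$ such that $\Delta_s\norm q\le\eps$ for all $s\ge S$, and then $T$ such that $(T-S)(\kappa-\eps)>\rho T$. Discarding the interval $[0,S]$ in \eqref{duhamel} and applying (A2), we find that, everywhere on $E$,
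\[
\frac{c\varphi-U_T[c\varphi]}{c^2\varphi}
\ \ge\ \int_S^T\frac{\psi_s[q_{c,T-s}]}{\varphi}\dd s
\ \ge\ \int_S^T\big(\langle\tilde\varphi,q_{c,T-s}\rangle-\eps\big)\dd s .
\]
The right-hand side is a constant, and it tends to $(T-S)(\kappa-\eps)>\rho T$ as $c\downarrow0$. Hence there is $c_0\in(0,1/\norm\varphi]$ such that
\[
U_T[c\varphi]\le(c-\rho Tc^2)\varphi,\qquad0\le c\le c_0 .
\]
If now $h\le b\varphi$, take $c=b\wedge c_0$. By \eqref{mono}, $U_T[h]\le U_T[c\varphi]+(b-c)\varphi$, and the claim follows.
\end{proof}

\begin{prop}\label{upper}
For each $\eps\in(0,\kappa)$ there is $t_0<\infty$ such that, for all $h\in\Lone$ and $t\ge t_0$,
\[
U_t[h]\le\frac{b\,\varphi}{1+(\kappa-\eps)(t-t_0)\,b},\qquad\text{where }b=\langle\tilde\varphi,h\rangle+\eps\norm h .
\]
\end{prop}

\begin{proof}
Let $\rho=\kappa-\eps$, take $T$ and $c_0$ from Lemma \ref{block}, and put $\beta(t)=\norm{U_t[h]/\varphi}\in[0,\infty]$. This function is non-increasing, because $U_{t+s}[h]\le\psi_s[U_t[h]]\le\beta(t)\varphi$. Choose $S$ with $\Delta_S\le\eps$. Since $U_S[h]\le\psi_S[h]$, we have $\beta(S)\le b\le\tilde\varphi(E)+\eps$. Lemma \ref{block}, applied to $U_t[h]$, gives
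\[
\beta(t+T)\le\beta(t)-\rho T(\beta(t)\wedge c_0)^2,\qquad t\ge S .
\]
While $\beta$ exceeds $c_0$, each block of length $T$ lowers it by at least $\rho Tc_0^2$. So there is $S'\ge S$, not depending on $h$, with $\beta(S')\le b\wedge c_0$. For $t\ge S'$ we then have
\[
\beta(t+T)\le\beta(t)\big(1-\rho T\beta(t)\big)\le F_T(\beta(t)),\qquad\text{where }F_r(z)=\frac z{1+\rho rz}.
\]
The maps $F_r$ are increasing and $F_r\circ F_s=F_{r+s}$, so $\beta(S'+nT)\le F_{nT}(b)$ for all $n\ge0$. Put $t_0=S'+T$. For $t\ge t_0$, the integer $n=\lfloor(t-S')/T\rfloor$ satisfies $nT\ge t-t_0$, and therefore $\beta(t)\le F_{nT}(b)\le F_{t-t_0}(b)$.
\end{proof}

\section{Step 2: The matching lower bound}\label{s2}

\begin{prop}\label{limit}
Let $h_t\in\Lone$ and $g\in\Lb$ satisfy $\norm{th_t-g}\to0$ as $t\to\infty$, and put $a=\langle\tilde\varphi,g\rangle$. Then, for every $x\in E$,
\[
\lim_{t\to\infty}t\,U_t[h_t](x)=\frac{a\,\varphi(x)}{1+\kappa a}.
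\]
\end{prop}

\begin{proof}
Put $y(r)=a/(1+\kappa ar)$ and $y_t(r)=t\norm{U_{rt}[h_t]/\varphi}$. Apply Proposition \ref{upper} to $h_t$ at time $rt$, let $t\to\infty$, and then let $\eps\downarrow0$. This gives
\begin{equation}\label{yt}
\limsup_{t\to\infty}y_t(r)\le y(r),\qquad r>0 .
\end{equation}
The case $r=1$ is the required upper bound. For the lower bound, write \eqref{duhamel} as
\[
t\,U_t[h_t](x)=\psi_t[th_t](x)-\int_0^1I_t(r)\dd r,\qquad
I_t(r)=t^2\,\psi_{(1-r)t}\big[\A[U_{rt}[h_t]]\big](x).
\]
The first term tends to $a\varphi(x)$ by (A2). Since $\norm{U_{rt}[h_t]}\le M\norm{h_t}$, \eqref{Abound} gives $I_t(r)\le M^3\norm{\gamma\V[1]}\,\norm{th_t}^2$, which is bounded for large $t$. It also gives $I_t(r)\le y_t(r)^2\,\psi_{(1-r)t}[q](x)$. Hence, by \eqref{yt} and (A2),
\[
\limsup_{t\to\infty}I_t(r)\le\kappa y(r)^2\varphi(x)=-y'(r)\varphi(x),\qquad0<r<1 .
\]
By the reverse Fatou lemma,
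\[
\liminf_{t\to\infty}t\,U_t[h_t](x)\ge\Big(a+\int_0^1y'(r)\dd r\Big)\varphi(x)=y(1)\varphi(x).\qedhere
\]
\end{proof}

\section{Step 3: Proofs of Theorems \ref{K} and \ref{Y}}\label{s3}

\begin{proof}[Proof of Theorem \ref{K}]
Proposition \ref{upper} with $h=1$ gives $\limsup_t t\,U_t[1](x)\le\varphi(x)/\kappa$, on letting $\eps\downarrow0$. For any $a>0$, monotonicity and Proposition \ref{limit} with $h_t=(a\varphi/t)\wedge1$ give
\[
\liminf_{t\to\infty}t\,U_t[1](x)\ge\frac{a\,\varphi(x)}{1+\kappa a}.
\]
Now let $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Y}]
Take $h_t=1-\e^{-\theta f/t}$, so that $\norm{th_t-\theta f}\to0$, and put $a=\theta\langle\tilde\varphi,f\rangle$. By Proposition \ref{limit} and Theorem \ref{K},
\[
\E_{\delta_x}\Big[\e^{-\theta\langle f,X_t\rangle/t}\,\Big|\,\zeta>t\Big]
=1-\frac{t\,U_t[h_t](x)}{t\,U_t[1](x)}\ \longrightarrow\ 1-\frac{\kappa a}{1+\kappa a}=\frac1{1+\kappa a}.\qedhere
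\]
\end{proof}

\section{Neutron transport}\label{nte}

In the neutron branching process, $E=D\times V$. Here $D\subset\mathbb R^3$ is open, bounded, smooth and convex, and $V=\{\upsilon\in\mathbb R^3:\upsilon_{\min}\le|\upsilon|\le\upsilon_{\max}\}$ with $0<\upsilon_{\min}<\upsilon_{\max}<\infty$. A neutron travels in a straight line and is killed on leaving $D$. At rate $\sigma_{\mathtt s}$ it takes a new velocity with density $\pi_{\mathtt s}$. At rate $\gamma=\sigma_{\mathtt f}$ it is replaced by $N$ neutrons at the same position, whose velocities have mean intensity $\pi_{\mathtt f}$.

Suppose that $\sigma_{\mathtt s},\pi_{\mathtt s},\sigma_{\mathtt f},\pi_{\mathtt f}$ are bounded and that $\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f}$ is bounded away from zero. Horton, Kyprianou and Villemonais \cite{HKV} proved that there is then a $\lambda_*\in\mathbb R$ such that the semigroup $\e^{-\lambda_*t}\psi_t$ satisfies (A2), with $\tilde\varphi$ having a bounded, almost everywhere positive density. Consequently, Theorems \ref{K} and \ref{Y} apply whenever $\lambda_*=0$, $\mathcal E_{(r,\upsilon)}[N^2]$ is bounded, and
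\begin{equation}\label{fuel}
\sigma_{\mathtt f}(r,\upsilon)\,\mathcal P_{(r,\upsilon)}(N\ge2)>0\quad\text{on a set of positive Lebesgue measure.}
\end{equation}

The neutron transport theorems of \cite[Section 9]{HHKW} assume bounded $N$ and, in place of \eqref{fuel}, that
\[
\langle\tilde\varphi,\sigma_{\mathtt f}\V[g]\rangle\ge C\langle\tilde\varphi,\hat g^2\rangle\quad\text{for all }g\in\Lb,\qquad\text{where }\hat g(r)=\int_Vg(r,\upsilon)\dd\upsilon .
\]
Taking $g=\varphi$ gives (A3), so those theorems follow with no further argument. Taking $g=\mathbf 1_{D_0\times V}$ shows that their condition fails if $\sigma_{\mathtt f}$ vanishes on a region $D_0$ of positive volume. Condition \eqref{fuel} allows such regions.

\appendix
\section{Martingale moments}

This appendix is not used above. Induction on moment equations is the method of Gonzalez, Horton and Kyprianou \cite{GHK}. We apply it to factorial moments, for which the recursion is short.

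\begin{theorem}\label{mom}
Suppose that (A1) and (A2) hold and that $\sup_x\mathcal E_x[N^k]<\infty$ for some integer $k\ge2$. For $1\le j\le k$ there is a constant $C$ such that $\E_{\delta_x}[\langle\varphi,X_t\rangle^j]\le C(1+t)^{j-1}$ for all $x$ and $t$, and
\[
\lim_{t\to\infty}\sup_{x\in E}\Big|t^{1-j}\,\E_{\delta_x}[\langle\varphi,X_t\rangle^j]-j!\,\kappa^{j-1}\varphi(x)\Big|=0 .
\]
\end{theorem}

Hypothesis (G2) of \cite{HHKW} bounds $\Delta_t$ for all $t\ge0$, and at $t=0$ this forces $\inf\varphi>0$. Under that hypothesis we may divide by $\varphi(x)$, which gives \cite[Theorem 1.1]{HHKW}.

\begin{proof}
Let $e_j(t,x)=\E_{\delta_x}[\sum_{|I|=j}\prod_{i\in I}\varphi(x_i(t))]$, where $I$ runs over sets of $j$ particles alive at time $t$. Thus $e_0=1$ and $e_1=\varphi$. We claim that, for $1\le j\le k$,
\begin{equation}\label{ej}
\norm{e_j(t,\cdot)}\le C(1+t)^{j-1}\quad\text{and}\quad\norm{t^{1-j}e_j(t,\cdot)-\kappa^{j-1}\varphi}\to0 .
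\end{equation}
This is clear for $j=1$. Let $j\ge2$ and assume it for smaller indices. Group the sets $I$ by the branching event at which their ancestral lines first separate. Taking means as in Lemma \ref{basic} gives
\[
e_j(t,\cdot)=\int_0^t\psi_{t-s}[Q_s]\dd s,\qquad
Q_s(x)=\gamma(x)\,\mathcal E_x\Bigg[\sum_{\substack{j_1+\dots+j_N=j\\0\le j_i<j}}\ \prod_{i=1}^Ne_{j_i}(s,x_i)\Bigg].
\]
The sum has at most $N^j$ terms. Each has some number $p\ge2$ of non-zero indices, and is at most $C(1+s)^{j-p}$. Each unordered pair of offspring gives $j-1$ terms with $p=2$. Hence
\[
\norm{Q_s}\le C(1+s)^{j-2}\quad\text{and}\quad\norm{s^{2-j}Q_s-(j-1)\kappa^{j-2}q}\to0 .
\]
The first of these, with $M<\infty$, gives the bound in \eqref{ej}. Next,
\[
t^{1-j}e_j(t,\cdot)=\int_0^1t^{2-j}\,\psi_{(1-r)t}[Q_{rt}]\dd r .
\]
The integrand is bounded for $t\ge1$. By (A2) it tends to $(j-1)r^{j-2}\kappa^{j-1}\varphi$, uniformly on $E$ and for $r$ in compact subsets of $(0,1)$. This proves \eqref{ej}.

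Finally, on expanding the $j$-th power and bounding the terms with a repeated particle,
\[
j!\,e_j(t,x)\le\E_{\delta_x}[\langle\varphi,X_t\rangle^j]\le j!\,e_j(t,x)+\binom j2\norm\varphi\,\E_{\delta_x}[\langle\varphi,X_t\rangle^{j-1}].
\]
The theorem follows from \eqref{ej} by induction on $j$.
\end{proof}

\end{document}
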